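\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\Paragraph}[1]{\paragraph{\textsf{\textbf{#1}}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\tracking}{\textsc{Tracking}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{Catching Cheaters with Fewer Checkpoints:\\
A 3-Approximation for Tracking Paths\\ and Hardness below 5/2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A 3-Approximation for Tracking Paths}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A tracking set of an undirected graph with terminals $s$ and $t$ is a set of
vertices that no two $s$-$t$ paths visit in the same sequence. Goodrich, Gupta,
Khodabandeh and Matias approximated the smallest tracking set within a factor
$O(\lg\OPT)$, and Bla\v{z}ej et al.\ lowered the factor to $4$. We give a
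deterministic $3$-approximation for all graphs. Its main ingredient is an
efficiently computable distribution over feedback vertex sets $F$ such that
$\E[\,|F|+2|X\setminus F|\,]\le 3|X|$ for every feedback vertex set $X$. By a
reduction from Unique Games, recently shown to be NP-hard, we also prove that no
ratio below $5/2$ is possible unless $\mathrm{P}=\mathrm{NP}$. Finally, we show
that the covering relaxation of the problem, strengthened by the whole feedback
vertex set polytope, has integrality gap exactly $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The organizers of a road race see only a little of what each runner does: a list
of the checkpoints that the runner passed, in order. They would like this list to
reveal the whole route, so that a shortcut cannot go unnoticed. Checkpoints cost
money, so they would also like to use as few as possible. This paper asks how
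close to the minimum an efficient algorithm can get.

Let the streets form a graph $G=(V,E)$ with distinct start and finish vertices
$s$ and $t$. Paths never repeat a vertex. A set $T\subseteq V$, whose members are
called \emph{trackers}, is a \emph{tracking set} if any two different $s$-$t$
paths visit different sequences of trackers.

\begin{mdframed}
\tracking$(G,s,t)$:\\
\textbf{Input:} A simple undirected graph $G$ and two of its vertices, $s$ and $t$.\\
\textbf{Output:} A tracking set of minimum cardinality. Its size is denoted by $\OPT$.
\end{mdframed}

\Paragraph{Related Work.}
Banik, Katz, Packer and Simakov~\cite{BKPS} introduced the version in which only
shortest paths have to be told apart. \tracking{} itself is
NP-hard~\cite{BCLRS} and has a quadratic kernel~\cite{CR,GGKM}. The first
approximation algorithms were for planar graphs~\cite{EGLM} and for graphs of
bounded degree~\cite{Choudhary}. Goodrich, Gupta, Khodabandeh and
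Matias~\cite{GGKM} gave an approximation scheme for $H$-minor-free graphs. For
general graphs they obtained the ratio $O(\lg\OPT)$, and $O(\lg n)$ with vertex
weights. Bla\v{z}ej, Choudhary, Knop, K\v{r}i\v{s}\v{t}an, Such\'y and
Valla~\cite{Blazej} improved these two ratios to $4$ and $6$. To our knowledge,
$4$ is the best ratio known for \tracking{}, and no earlier result excludes a
$2$-approximation.

The general-graph algorithms of~\cite{GGKM,Blazej} have two stages. They compute
a $2$-approximate feedback vertex set, and then add trackers until it becomes a
tracking set. In~\cite{Blazej} each stage costs at most $2\OPT$. We keep their
second stage, which becomes cheaper whenever the first stage happens to pick a
vertex of the optimal solution. We design a new first stage whose output is
either small or overlaps the unknown optimum substantially.

\Paragraph{Our Contributions.}
All of our results are for unweighted graphs.
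\begin{enumerate}
\item \textbf{A $3$-approximation for} \tracking{} (Theorem~\ref{thm:main}). The
algorithm is deterministic and works on all graphs. The same method improves the
ratio for $r$-fault tolerant feedback vertex set from $r+2$~\cite{Blazej} to
$r+1$, for each fixed $r\ge2$.
\item \textbf{NP-hardness of every ratio below $5/2$} (Theorem~\ref{thm:hard}),
even on bipartite graphs. Thus, unless $\mathrm{P}=\mathrm{NP}$, \tracking{} is
strictly harder to approximate than vertex cover and feedback vertex set.
\item \textbf{An integrality gap of exactly $3$} (Theorem~\ref{thm:gap}) for the
relaxation that combines the two lower bounds on $\OPT$ used
in~\cite{GGKM,Blazej} and here. A ratio below $3$ therefore needs a stronger
lower bound.
\end{enumerate}
The second result uses the recent proof~\cite{UGT} of Khot's Unique Games
Conjecture~\cite{Khot}, which is at present a preprint. Without it, the result
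reads as hardness under that conjecture. We do not determine the exact
approximation threshold, which remains open within $[5/2,3]$.

\Paragraph{Preliminaries.}
We write $n=|V|$, $[k]=\{1,\dots,k\}$, and $x(U)=\sum_{v\in U}x_v$ for a vector
$x$ and a vertex set or subgraph $U$. A \emph{feedback vertex set} (FVS) is a set
of vertices that meets every cycle. It need not be minimal. Statements marked
$\circledast$ are proved in the appendix.

\section{Structural Properties}\label{sec:structure}

\begin{definition}[Entry-exit cycle]
Let $a$ and $b$ be distinct vertices of a cycle $C$. The triple $(C,a,b)$ is an
\emph{entry-exit cycle} if there are vertex-disjoint paths from $s$ to $a$ and
from $b$ to $t$ that meet $C$ only in $a$ and in $b$, respectively. Its
\emph{interior} is $V(C)\setminus\{a,b\}$. A vertex set \emph{tracks} $(C,a,b)$
if it meets the interior.
\end{definition}

The following characterization is due to Banik et al.~\cite{BCLRS}. We use the
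terminology of~\cite{EGLM,GGKM}, and include a proof for completeness.

\begin{lemma}[\cite{BCLRS}]\label{lem:char}
$\circledast$ A set of vertices is a tracking set if and only if it tracks every
entry-exit cycle.
\end{lemma}

\Paragraph{Reduction Rule.}
A graph is \emph{reduced} if each of its vertices and edges lies on an $s$-$t$
path. Deleting all other vertices and edges takes polynomial time and does not
change the set of $s$-$t$ paths~\cite{BCLRS}.

\begin{lemma}[\cite{BCLRS}]\label{lem:isfvs}
Every tracking set of a reduced graph is an FVS.
\end{lemma}
\begin{proof}
Given a cycle $C$, take an $s$-$t$ path through one of its edges. Let $a$ and $b$
be the first and last vertices of this path on $C$. Then $(C,a,b)$ is an
entry-exit cycle, and Lemma~\ref{lem:char} applies. \qed
\end{proof}

\Paragraph{Lower Bounds.}
The classical $2$-approximations for FVS~\cite{BBF,BG,CGHW} charge vertices at
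rates that depend on their degrees. We do the same, with rates chosen so that a
charge to a vertex of the solution counts with a negative sign.

The \emph{core} of a graph is the subgraph formed by the edges that lie on
cycles. Every component of the core is bridgeless and has minimum degree at
least~$2$.

\begin{definition}[Rates]
The \emph{rates} $\rho$ of a graph are defined on each component $K$ of its core
as follows. If $K$ is a cycle, one arbitrary vertex of $K$ has rate $1$ and the
others have rate $0$. Otherwise $\rho_v=(\deg_K(v)-2)/2$ for all $v\in V(K)$.
Vertices outside the core have rate $0$.
\end{definition}

\begin{lemma}\label{lem:rates}
Let $\rho$ be the rates of a graph $G'$. Then
\begin{enumerate}
\item[(i)] $\rho(C)\ge1$ for every cycle $C$ of $G'$, and
\item[(ii)] $\rho(V(G'))-2\rho(X)\le|X|$ for every FVS $X$ of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $K$ be the component of the core that contains $C$. The claim is clear if
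$K=C$. Otherwise, some edge of $K$ outside $E(C)$ has an end on $C$. Either this
edge is a chord, or it leaves $V(C)$. In the latter case a second edge of $K$
leaves $V(C)$, since $K$ is bridgeless. In both cases
$\sum_{v\in V(C)}(\deg_K(v)-2)\ge2$.

(ii) Fix a component $K$ of the core, and let $X'=V(K)\cap X$ and
$Y=V(K)\setminus X$. It suffices to show $\rho(Y)-\rho(X')\le|X'|$ and to sum
over $K$. If $K$ is a cycle, then $\rho(Y)\le1\le|X'|$. Otherwise, write $e(U)$
for the number of edges of $K$ inside $U$. Each edge between $Y$ and $X'$
contributes equally to the two degree sums, so
\[
\rho(Y)-\rho(X')=\bigl(e(Y)-|Y|\bigr)-e(X')+|X'|\le|X'|.
\]
The inequality holds because $K[Y]$ is a forest. \qed
\end{proof}

\section{Approximation in General Graphs}\label{sec:alg}

We will see that an FVS $F$ can be extended to a tracking set of size at most
$|F|+2|T^*\setminus F|$, where $T^*$ is an optimal solution. We first show how to
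make this quantity small without knowing $T^*$.

\Paragraph{Choosing the Feedback Vertex Set.}
The following procedure raises a \emph{load} $y_v$ on each vertex. It stops after
one unit of time, even if cycles remain.

\begin{mdframed}
\begin{enumerate}
\item Set $y=0$, $\tau=0$ and $F^1=\emptyset$.
\item While $\tau<1$ and $G-F^1$ has a cycle:
  \begin{enumerate}
  \item Let $\rho$ be the rates of $G-F^1$, with $\rho_v=0$ for $v\in F^1$.
  \item Let $\Delta\le1-\tau$ be largest such that $y_v+\Delta\rho_v\le1$ for all $v$.
  \item Add $\Delta\rho$ to $y$, add $\Delta$ to $\tau$, and set $F^1=\{v:y_v=1\}$.
  \end{enumerate}
\item Output $y$.
\end{enumerate}
\end{mdframed}

Every iteration except possibly the last adds a vertex to $F^1$, so there are at
most $n+1$ iterations. Rates are multiples of $1/2$ and are at most $n/2$. Hence
an iteration multiplies a common denominator of $\tau$ and the loads by at most
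$2n$, and the procedure takes polynomial time.

\begin{lemma}\label{lem:loads}
The output satisfies $y(V)-2y(X)\le|X|$ for every FVS $X$ of $G$.
\end{lemma}
\begin{proof}
In each iteration $X\setminus F^1$ is an FVS of $G-F^1$. By
Lemma~\ref{lem:rates}(ii), the left side grows by at most $\Delta|X|$. The values
of $\Delta$ add up to at most $1$. \qed
\end{proof}

One unit of time is enough for the loads to be rounded without any loss.

\begin{lemma}\label{lem:round}
In polynomial time one can compute a distribution over $O(n)$ feedback vertex
sets $F$ of $G$ such that $\Pr[v\in F]=y_v$ for every vertex $v$.
\end{lemma}
\begin{proof}
We give each vertex $v$ a half-open arc $I_v$ of length $y_v$ in the circle
$[0,1)$, so that the arcs of the vertices of any cycle of $G$ cover the circle.
For uniform $\theta\in[0,1)$, the set $F=\{v:\theta\in I_v\}$ then has the
required properties, since it changes only at the ends of the arcs.

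Let $I_v=[0,y_v)$ unless stated otherwise below. This takes care of all cycles
that meet the final set $F^1$. Suppose that $G-F^1$ still has a cycle, so that
the procedure ended with $\tau=1$. Let $K$ be a component of the core of $G-F^1$.
Then $K$ is a subgraph of the core used in every iteration.

\emph{Case 1: $K$ is a cycle.} By Lemma~\ref{lem:rates}(i), we had $\rho(K)\ge1$
in every iteration, so $y(K)\ge1$. Lay the arcs of the vertices of $K$ end to end
around the circle. They cover it.

\emph{Case 2: $K$ is not a cycle.} A vertex $v$ of degree $d\ge3$ in $K$ had rate
at least $(d-2)/2$ in every iteration, so $(d-2)/2\le y_v<1$. Thus $K$ has
maximum degree $3$, and its vertices of degree $3$ have load at least $1/2$. By
Lemma~\ref{lem:rates}(i) applied to $G-F^1$, every cycle of $K$ contains at least
two of these vertices. Suppressing the vertices of degree $2$ therefore turns $K$
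into a cubic multigraph without loops.

We color this multigraph red and blue by the usual switching
argument~\cite{Lovasz}. While some vertex has at least two edges to its own color
class, counted with multiplicity, we change its color. Each step increases the
number of red-blue edges. At the end each class spans a matching, so every cycle
of $K$ contains both colors. Let $I_v=[0,y_v)$ for red $v$, and $I_v=[1-y_v,1)$
for blue $v$. Any red arc and any blue arc together cover the circle. \qed
\end{proof}

\begin{theorem}\label{thm:fvs}
Given a graph $G$, one can compute in polynomial time a distribution over $O(n)$
feedback vertex sets $F$ such that, for every FVS $X$ of $G$,
\[
\E\bigl[\,|F|+2|X\setminus F|\,\bigr]\le3|X|.
\]
\end{theorem}
\begin{proof}
For the distribution of Lemma~\ref{lem:round}, the expectation equals
$y(V)+2|X|-2y(X)$. Now apply Lemma~\ref{lem:loads}. \qed
\end{proof}

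\Paragraph{Completing the Tracking Set.}
This stage is due to Bla\v{z}ej et al.~\cite{Blazej}, who build on Misra's use of
multicuts in forests~\cite{Misra}. We prove it in the form that we need.

\begin{lemma}\label{lem:forest}
Let $\mathcal U$ be a family of vertex sets in a forest, each the union of at
most $d$ paths. Given $x\ge0$ with $x(U)\ge1$ for all $U\in\mathcal U$, one can
find in polynomial time a set $S$ that meets every $U\in\mathcal U$ and has
$|S|\le d\sum_v x_v$.
\end{lemma}
\begin{proof}
Call a path $P$ of the forest \emph{heavy} if $x(P)\ge1/d$. Every member of
$\mathcal U$ contains a heavy path. Root each tree, and let the \emph{top} of a
path be its vertex nearest to the root. Start with $S=\emptyset$. While some
heavy path avoids $S$, choose one whose top is deepest, and add that top to $S$.

Suppose that a chosen path $P$ shares a vertex $w$ with a path $P'$ chosen later.
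The top of $P'$ is no deeper than the top of $P$. So the top of $P$ lies between
$w$ and the top of $P'$, and hence on $P'$. This is impossible, because $P'$
avoided $S$. The chosen paths are thus disjoint, which gives
$|S|/d\le\sum_vx_v$. \qed
\end{proof}

A \emph{fractional tracking set} is a vector $x\in\mathbb R_{\ge0}^V$ that puts
weight at least $1$ on the interior of every entry-exit cycle.

\begin{lemma}\label{lem:complete}
Given an FVS $F$, one can compute in polynomial time a tracking set $T_F$ such
that $|T_F|\le|F|+2x(V\setminus F)$ for every fractional tracking set $x$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ consist of the interiors of the entry-exit cycles $(C,a,b)$ that
$F$ does not track. For such a cycle, $C-\{a,b\}$ consists of one or two paths of
the forest $G-F$. A path in a forest is determined by its ends, so there are
$O(n^6)$ candidates for $(C,a,b)$. One of $(C,a,b)$ and $(C,b,a)$ is an
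entry-exit cycle exactly when $G-(V(C)\setminus\{a,b\})$ has two disjoint paths
between $\{s,t\}$ and $\{a,b\}$. This is a flow problem, so $\mathcal U$ can be
listed in polynomial time.

By linear programming, find a vector $x^*\ge0$ on $V\setminus F$ of least total
weight subject to $x^*(U)\ge1$ for all $U\in\mathcal U$. The restriction of any
fractional tracking set to $V\setminus F$ is feasible for this program. Apply
Lemma~\ref{lem:forest} to $x^*$ with $d=2$, and let $T_F=F\cup S$. This is a
tracking set by Lemma~\ref{lem:char}. \qed
\end{proof}

The whole algorithm is as follows.

\begin{mdframed}
\begin{enumerate}
\item Delete all vertices and edges that lie on no $s$-$t$ path.
\item Compute the $O(n)$ feedback vertex sets of Theorem~\ref{thm:fvs}.
\item For each such set $F$, compute $T_F$ by Lemma~\ref{lem:complete}.
\item Output a smallest $T_F$.
\end{enumerate}
\end{mdframed}

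\begin{theorem}\label{thm:main}
\tracking{} has a deterministic polynomial-time $3$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $T^*$ be an optimal tracking set of the reduced graph. Its indicator vector
is a fractional tracking set by Lemma~\ref{lem:char}, and $T^*$ is an FVS by
Lemma~\ref{lem:isfvs}. Lemma~\ref{lem:complete} and Theorem~\ref{thm:fvs} give
\[
\min_F|T_F|\le\E\bigl[\,|F|+2|T^*\setminus F|\,\bigr]\le3\OPT .
\]
All four steps take polynomial time and use no randomness. \qed
\end{proof}

An \emph{$r$-fault tolerant FVS} is a set that contains at least $r+1$ vertices
of every cycle~\cite{Misra,Blazej}.

\begin{corollary}
For each fixed $r\ge2$, the smallest $r$-fault tolerant FVS can be approximated
within a factor $r+1$ in polynomial time.
\end{corollary}
\begin{proof}
Assume that all cycles have more than $r$ vertices, as otherwise there is no
solution. A set is feasible exactly when it meets $V(C)\setminus Y$ for every
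cycle $C$ and every $Y\subseteq V(C)$ of size $r$. If an FVS $F$ misses
$V(C)\setminus Y$, then this set is a union of at most $r$ paths of $G-F$. All
such sets can therefore be listed in time $n^{O(r)}$. Let $X$ be an optimal
solution. The proof of Lemma~\ref{lem:complete}, with $d=r$, gives a solution of
size at most $|F|+r|X\setminus F|$. For one of the sets $F$ of
Theorem~\ref{thm:fvs}, this is at most $3|X|+(r-2)|X|$. \qed
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

The ratio $5/2$ comes from a circle. Two opposite points, placed at random,
separate the ends of a given quarter of the circle with probability $1/2$. This
is just enough to satisfy constraints of vertex cover type between pairs of arcs.
On the other hand, meeting all arcs slightly shorter than a quarter takes five
points. We use many cycles as circles, and impose the constraints through a
comparatively small number of additional vertices.

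\Paragraph{Ring Graphs.}
Fix positive integers $k$ and $M>2k$. A \emph{conflict system} consists of a
nonempty finite set $Z$ and pairwise edge-disjoint simple graphs $H_j$,
$j\in\Z_M$, on the vertex set $Z$. It is \emph{dense} if every independent set of
every $H_j$ has at most $|Z|/(kM)$ elements.

Let $e_1,\dots,e_\mu$ be the edges of all the $H_j$, and let $Q=k(2\mu+2)^2$. The
\emph{ring graph} of the system is built as follows.

\begin{mdframed}
\begin{enumerate}
\item For each $z\in Z$ and $(\alpha,\beta)\in[Q]^2$, create a \emph{ring}
$R(z,\alpha,\beta)$. This is a cycle $p_0,q_0,p_1,q_1,\dots,p_{M-1},q_{M-1}$,
with indices in $\Z_M$. Its \emph{arc} $A_j$ is the path
$p_j,q_j,\dots,q_{j+k-1},p_{j+k}$.
\item Create a \emph{hub} vertex for each distinct pair
$(\sigma,\alpha+\sigma\beta)$ with $\sigma\in[2\mu]$ and $\alpha,\beta\in[Q]$.
Join it to $s$ if $\sigma$ is odd, and to $t$ if $\sigma$ is even.
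\item For each edge $e_i\in E(H_j)$, each end $z$ of $e_i$, and each
$(\alpha,\beta)$, attach the ring $R(z,\alpha,\beta)$ as follows. Join $p_j$ to
the hub $(2i-1,\alpha+(2i-1)\beta)$, and join $p_{j+k}$ to the hub
$(2i,\alpha+2i\beta)$.
\end{enumerate}
\end{mdframed}

The ring graph has polynomial size. It is bipartite, with the hubs and the
$q$-vertices on one side. Let $m=|Z|Q^2$ be the number of rings, and let $D$
consist of $s$, $t$ and the hubs. Then
\begin{equation}\label{eq:hubs}
|D|\le 2+2\mu(2\mu+1)Q\le Q^2/k\le m/k .
\end{equation}

\begin{lemma}\label{lem:cycles}
Every cycle $C$ of a ring graph is of one of three types:
\begin{enumerate}
\item[(a)] $C$ contains at least three vertices of $D$;
\item[(b)] $C$ is a ring;
\item[(c)] for some $j$, some $zz'\in E(H_j)$ and some $(\alpha,\beta)$, the
cycle $C$ consists of two hubs and a $p_j$-$p_{j+k}$ path in each of
$R(z,\alpha,\beta)$ and $R(z',\alpha,\beta)$.
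\end{enumerate}
Moreover, every $q$-vertex on an entry-exit cycle lies in its interior.
\end{lemma}
\begin{proof}
A cycle through $s$ or $t$ also contains two hubs, so it has type (a). Assume
that $C$ avoids $s$ and $t$ and has at most two hubs. If it has none, it is a
ring. Hubs are pairwise nonadjacent, and each has at most one neighbor in each
ring. So if $C$ has a hub, then it has two hubs $(\sigma,\gamma)$ and
$(\sigma',\gamma')$, and the rest of $C$ consists of two paths in different rings
$R(z,\alpha,\beta)$ and $R(z',\alpha',\beta')$.

A ring is adjacent to at most one hub with a given first coordinate, so
$\sigma\ne\sigma'$. The equations
\[
\alpha+\sigma\beta=\gamma=\alpha'+\sigma\beta',\qquad
\alpha+\sigma'\beta=\gamma'=\alpha'+\sigma'\beta'
\]
then give $(\alpha,\beta)=(\alpha',\beta')$, and hence $z\ne z'$. Both
$e_{\lceil\sigma/2\rceil}$ and $e_{\lceil\sigma'/2\rceil}$ join $z$ to $z'$. The
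graphs $H_j$ are simple and edge-disjoint, so these are the same edge, and $C$
has type (c).

An entry or exit vertex other than $s$ and $t$ has degree at least $3$. All
$q$-vertices have degree $2$, which proves the last claim. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
The ring graph of a dense conflict system has
\[
\OPT\ge\Bigl\lceil\frac{M}{k+1}\Bigr\rceil\Bigl(1-\frac1k\Bigr)m .
\]
\end{lemma}
\begin{proof}
Fix a tracking set and a pair $(\alpha,\beta)$. For an edge $zz'$ of $H_j$, the
arcs $A_j$ of $R(z,\alpha,\beta)$ and $R(z',\alpha,\beta)$ are attached to the
same two hubs $a$ and $b$. This gives two $s$-$t$ paths of the form
$s,a,A_j,b,t$, so one of the two arcs contains a tracker. Hence the elements $z$
whose arc $A_j$ has no tracker are independent in $H_j$. Summing over $j$, at
most $|Z|/k$ of the rings $R(\cdot,\alpha,\beta)$ have an arc with no tracker. In
each other ring the trackers meet all $M$ arcs, and one vertex lies on at most
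$k+1$ arcs. \qed
\end{proof}

\Paragraph{NP-Hardness.}
Now let $k\ge6$, $N=2k+3$ and $M=2N$. For $j\in\Z_M$, let $W_j\subseteq\Z_N$ be
the set of residues of $j,j+1,\dots,j+k-1$ modulo $N$. A map
$\varphi:Z\to\Z_N\cup\{*\}$ is a \emph{placement} if, for every $j$, each edge of
$H_j$ has an end $z$ with $\varphi(z)\in W_j\cup\{*\}$. A conflict system is
\emph{easy} if it has a placement that maps at most $3|Z|/k$ elements to $*$.

\begin{lemma}\label{lem:compl}
The ring graph of an easy conflict system has $\OPT\le(2+10/k)m$.
\end{lemma}
\begin{proof}
Put trackers on all of $D$. In a ring $R(z,\alpha,\beta)$ with
$\varphi(z)\in\Z_N$, put trackers on the two vertices $q_i$ with
$i\equiv\varphi(z)\pmod N$. If $\varphi(z)=*$, put trackers on
$q_0,q_k,q_{2k},q_{3k},q_{4k}$. By~\eqref{eq:hubs}, we have used at most
$m/k+2m+3\cdot3m/k$ trackers.

We claim that if $\varphi(z)\in W_j\cup\{*\}$, then both $p_j$-$p_{j+k}$ paths of
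the ring contain a tracker on a $q$-vertex. If $\varphi(z)\in W_j$, the trackers
are $q_{j+i}$ and $q_{j+i+N}$ for some $0\le i<k$. The first lies on $A_j$ and
the second on the other path. If $\varphi(z)=*$, the cyclic gaps between the
chosen indices are $k,k,k,k,6$. So any $k$ consecutive $q$-vertices include a
tracker, and the claim follows.

Consider an entry-exit cycle, and apply Lemma~\ref{lem:cycles}. If it has type
(a), a vertex of $D$ lies in its interior. If it has type (b), it contains a
tracker on a $q$-vertex. The same holds for type (c), by the claim and the
definition of a placement. Since $q$-vertices lie in the interior, the cycle is
tracked in all cases, and Lemma~\ref{lem:char} finishes the proof. \qed
\end{proof}

The next lemma adapts the vertex cover reduction of Khot and Regev~\cite{KR}, so
that one placement encodes a vertex cover of each of the $M$ graphs.

\begin{lemma}\label{lem:ug}
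$\circledast$ For every fixed $k\ge6$ and $M=4k+6$, it is NP-hard to distinguish
easy conflict systems from dense ones.
\end{lemma}

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, it is NP-hard to approximate \tracking{} within a factor
$5/2-\epsilon$, even on bipartite graphs.
\end{theorem}
\begin{proof}
Build the ring graph of a system from Lemma~\ref{lem:ug}. If the system is easy,
then $\OPT\le(2+10/k)m$ by Lemma~\ref{lem:compl}. If it is dense, then
$\OPT\ge5(1-1/k)m$ by Lemma~\ref{lem:sound}, because $M>4(k+1)$. The ratio of
these bounds tends to $5/2$ as $k$ grows. \qed
\end{proof}

\Paragraph{Integrality Gap.}
For a reduced graph, let $\mathit{LP}$ be the minimum of $x(V)$ over all
fractional tracking sets $x$ that are also convex combinations of indicator
vectors of feedback vertex sets. Lemmas~\ref{lem:char} and~\ref{lem:isfvs} give
$\mathit{LP}\le\OPT$.

\begin{theorem}\label{thm:gap}
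Every reduced graph satisfies $\OPT\le3\,\mathit{LP}$, and the constant $3$
cannot be lowered.
\end{theorem}
\begin{proof}
Let $x$ attain $\mathit{LP}$. Averaging Theorem~\ref{thm:fvs} over the sets $X$
that make up $x$ gives $\E[\,|F|+2x(V\setminus F)\,]\le3x(V)$. The upper bound now
follows from Lemma~\ref{lem:complete}.

For the lower bound, take $M=2k+3$ and $Z=[kM]^{\Z_M}$. Let $H_j$ join two tuples
when they differ in coordinate $j$ and nowhere else. Each $H_j$ is a disjoint
union of cliques of size $kM$, so the system is dense. By Lemma~\ref{lem:sound},
its ring graph has $\OPT\ge3(1-1/k)m$. This graph is reduced, since every edge
lies on a path that goes from $s$ through a hub, one side of a ring and another
hub to $t$.

Let $x$ be $1$ on $D$, $1/(2k)$ on the $q$-vertices, and $0$ elsewhere. Each
cycle of type (b) or (c) has at least $2k$ $q$-vertices, so $x$ is a fractional
tracking set by Lemma~\ref{lem:cycles}. For each $i\in\Z_M$, the set $D$ together
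with the vertex $q_i$ of every ring is an FVS. The vector $x\le1$ dominates the
average of these $M$ sets. Supersets of feedback vertex sets are feedback vertex
sets, so $x$ is a convex combination of the required kind. By~\eqref{eq:hubs},
$\mathit{LP}\le m/k+mM/(2k)=(1+5/(2k))m$. Letting $k$ grow completes the proof.
\qed
\end{proof}

\appendix

\section{Deferred Proof for Section~\ref{sec:structure}}

\begin{proof}[of Lemma~\ref{lem:char}]
If $T$ does not track $(C,a,b)$, then the two sides of $C$ extend to two $s$-$t$
paths with the same sequence of trackers.

Conversely, let $P\ne Q$ be $s$-$t$ paths with the same sequence of trackers, and
let $u_0$ be the last vertex of their longest common prefix. Let
$u_1,\dots,u_g=t$ be the trackers that follow $u_0$, with $t$ appended if it is
not a tracker. Write $P_i=P[u_{i-1},u_i]$ and $Q_i=Q[u_{i-1},u_i]$. Call $i$
\emph{ambiguous} if $P[u_0,u_i]\cup Q[u_0,u_i]$ contains two different
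$u_0$-$u_i$ paths with no internal trackers. The index $1$ is ambiguous. Let $i$
be the largest ambiguous index, with paths $P'$ and $Q'$. The graph
$Y=(P'\cup Q')-u_i$ is connected. It contains $u_0$, no other tracker, and none
of $u_1,\dots,u_g$.

Suppose that for some $j>i$ both $P_j$ and $Q_j$ meet $Y$. Let $v$ and $w$ be
their last vertices in $Y$, which are internal vertices of $P_j$ and $Q_j$,
respectively. Since $v$ is not on $P[u_0,u_i]$, it is on $Q[u_0,u_i]$, and so
$v\ne w$. Walk from $u_0$ to $v$ inside $Y$ and continue along $P_j$. Do the same
for $w$ and $Q_j$. The resulting paths leave $Y$ at different vertices and show
that $j$ is ambiguous, a contradiction.

Hence for each $j>i$ one of $P_j$ and $Q_j$ avoids $Y$. Their union contains a
$u_i$-$t$ path that avoids $Y$ and the common prefix. With this path and the
prefix, both $P'$ and $Q'$ extend to $s$-$t$ paths. Let $a$ be the vertex at
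which $P'$ and $Q'$ first part, and let $b$ be the next vertex of $P'$ that lies
on $Q'$. The extension of $Q'$ meets the cycle $C=P'[a,b]\cup Q'[a,b]$ exactly in
$Q'[a,b]$. Thus $(C,a,b)$ is an entry-exit cycle with no tracker in its interior.
\qed
\end{proof}

\section{Deferred Proof for Section~\ref{sec:hard}}

We use two external results. A \emph{unique game} consists of a simple bipartite
graph $(V_1\cup V_2,\mathcal E)$, a finite label set $\Sigma$, and a permutation
$\pi_e$ of $\Sigma$ for each edge $e$. A labeling $\lambda$ of the vertices
satisfies $e=ab$, where $a\in V_1$ and $b\in V_2$, if
$\lambda(b)=\pi_e(\lambda(a))$. The \emph{value} of the game is the largest
fraction of edges that one labeling satisfies. We discard isolated vertices.

\begin{theorem}[{\cite[Theorem~1.1]{UGT}}]\label{thm:ugt}
For every $\xi\in(0,1/2)$ there is a label set $\Sigma$ for which it is NP-hard
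to distinguish unique games of value at least $1-\xi$ from those of value at most
$\xi$.
\end{theorem}

Let $\Omega$ be a finite set with the uniform measure. For
$f:\Omega^\Sigma\to[0,1]$, the low-degree influence $\Inf_i^{\le\ell}(f)$ is the
sum of $\|f_S\|_2^2$ over the Efron--Stein components $f_S$ with $i\in S$ and
$|S|\le\ell$. These influences sum to at most $\ell$, and permuting the
coordinates of $f$ permutes them in the same way.

\begin{theorem}[Dinur, Mossel and Regev~\cite{DMR}]\label{thm:dmr}
Let $\Psi$ be a symmetric, irreducible and aperiodic stochastic matrix on
$\Omega$, and let $\eta>0$. There are $\delta>0$ and an integer $\ell$, both
independent of $\Sigma$, with the following property. If
$f,f':\Omega^\Sigma\to[0,1]$ have means at least $\eta$ and
$\langle f,\Psi^{\otimes\Sigma}f'\rangle=0$, then some $i\in\Sigma$ has
$\Inf_i^{\le\ell}(f)\ge\delta$ and $\Inf_i^{\le\ell}(f')\ge\delta$.
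\end{theorem}

For $B\subseteq\Omega$, say that $\omega,\omega'\in\Omega^\Sigma$ \emph{meet in
$B$} if $\omega_i\in B$ and $\omega'_i\in B$ for some $i$.

\begin{lemma}\label{lem:lists}
Let $0<|B|<|\Omega|/2$ and $\eta>0$. There is an integer $h$, independent of
$\Sigma$, such that each $J\subseteq\Omega^\Sigma$ can be given a list
$L(J)\subseteq\Sigma$ of size at most $h$ with the following properties.
\begin{enumerate}
\item[(i)] Permuting the coordinates of $J$ permutes $L(J)$ in the same way.
\item[(ii)] If $J$ and $J'$ have density at least $\eta$, and every
$\omega\in J$ meets every $\omega'\in J'$ in $B$, then
$L(J)\cap L(J')\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=|B|$ and $c=|\Omega|-b>b$. Let an entry of $\Psi$ be $0$, $1/c$ or
$(c-b)/c^2$ when two, one or none of its indices lie in $B$, respectively. This
matrix is symmetric, stochastic, irreducible and aperiodic. Take $\delta$ and
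$\ell$ from Theorem~\ref{thm:dmr}, and let
$L(J)=\{i:\Inf_i^{\le\ell}(1_J)\ge\delta\}$ and $h=\lceil\ell/\delta\rceil$.
The size bound and (i) are immediate. The hypothesis of (ii) gives
$\langle1_J,\Psi^{\otimes\Sigma}1_{J'}\rangle=0$, so the theorem applies. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ug}]
Let $\Omega$ consist of $\Z_N$ and four extra symbols, so that $|\Omega|=2k+7$.
The sets $B_j=\Z_N\setminus W_j$ have size $k+3<|\Omega|/2$. Let $g=3kM$ and
$\eta=1/g$. Let $h$ satisfy Lemma~\ref{lem:lists} for $\eta$ and every $B_j$, and
let $d=h+1$. Choose $\xi>0$ with
\[
2d\xi\le\frac1k\qquad\text{and}\qquad\xi<\frac{\eta}{2h^2d^2},
\]
and take a unique game from Theorem~\ref{thm:ugt}.

\smallskip\noindent\emph{Construction.}
As in~\cite{KR}, we group edges into stars. A \emph{star} is a tuple
$(e_1,\dots,e_d)$ of edges, not necessarily distinct, with a common end
$a\in V_1$, called its center. A \emph{natural} random star is obtained by
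choosing $a$ with probability proportional to its degree, and then $d$
independent uniform edges at $a$. A star with center $a$ has natural probability
$w_a/|\mathcal E|^d$, where $w_a=(|\mathcal E|/\deg a)^{d-1}\ge1$. Let $U$
contain $\lceil w_a\rceil\le 2w_a$ distinct copies of each star with center $a$.
Then $|\mathcal E|^d\le|U|\le2|\mathcal E|^d$. So any property of stars is at
most twice as likely for a uniform member of $U$ as for a natural random star.

For $\omega\in\Omega^\Sigma$ and an edge $e$, define $\omega^e$ by
$(\omega^e)_{\pi_e(i)}=\omega_i$. Two pairs $(u,\omega)$ and $(u',\omega')$ in
$U\times\Omega^\Sigma$, possibly equal, \emph{clash at $j$} if there are edges
$e$ of $u$ and $e'$ of $u'$ with the same end in $V_2$ such that $\omega^e$ and
$(\omega')^{e'}$ do not meet in $B_j$. Let
\[
Z=U\times\Omega^\Sigma\times[g]^{\Z_M}.
\]
Join $(u,\omega,c)$ and $(u',\omega',c')$ in $H_j$ if the two pairs clash at $j$,
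and $c$ and $c'$ differ in coordinate $j$ and nowhere else. The second condition
makes the graphs loopless and edge-disjoint. The construction takes polynomial
time.

\smallskip\noindent\emph{Completeness.}
Suppose that $\lambda$ satisfies at least a $1-\xi$ fraction of the edges. For a
star $u$ with center $a$, let $\varphi(u,\omega,c)=\omega_{\lambda(a)}$ if all
edges of $u$ are satisfied and $\omega_{\lambda(a)}\in\Z_N$. Otherwise let
$\varphi(u,\omega,c)=*$. The fraction of $Z$ mapped to $*$ is at most
$2d\xi+4/(2k+7)\le3/k$.

Suppose that both $(u,\omega,c)$ and $(u',\omega',c')$ are mapped into $B_j$. Let
$e$ and $e'$ be any edges of $u$ and $u'$ with a common end $b\in V_2$. Both are
satisfied, so coordinate $\lambda(b)$ of $\omega^e$ and of $(\omega')^{e'}$ lies
in $B_j$. Hence the pairs do not clash at $j$. Thus $\varphi$ is a placement, and
the system is easy.

\smallskip\noindent\emph{Soundness.}
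Suppose that the system is not dense. Then some $H_j$ has an independent set $I$
of density greater than $1/(kM)=3\eta$. We show that the game has value greater
than $\xi$.

By averaging, fix all coordinates of $c$ other than $c_j$ so that $I$ still has
density greater than $3\eta$. Let $J$ be the set of pairs $(u,\omega)$ that occur
in $I$ with at least two values of $c_j$. Its density exceeds $3\eta-1/g=2\eta$.
No two members of $J$, equal or not, clash at $j$. Otherwise we could give them
different values of $c_j$ and obtain an edge inside $I$.

Call $u\in U$ \emph{good} if $J_u=\{\omega:(u,\omega)\in J\}$ has density at
least $\eta$. At least an $\eta$ fraction of $U$ is good. For good $u$, let
$L_u=L(J_u)$ be the list from Lemma~\ref{lem:lists} with $B=B_j$. If edges $e$
and $e'$ of good stars $u$ and $u'$ have the same end in $V_2$, then that lemma
gives
\begin{equation}\label{eq:meet}
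\pi_e(L_u)\cap\pi_{e'}(L_{u'})\ne\emptyset .
\end{equation}
For each $b\in V_2$ that lies on an edge $e$ of a good star $u$, fix one such
pair $(u,e)$, and let $L_b=\pi_e(L_u)$. This list is nonempty
by~\eqref{eq:meet}. Choose $\lambda(b)\in L_b$ uniformly and independently, and
label the rest of $V_2$ arbitrarily. Say that an edge $e=ab$ \emph{proposes} the
label $\pi_e^{-1}(\lambda(b))$ for $a$.

Let $u=(e_1,\dots,e_d)$ be good, with $e_i=ab_i$. By~\eqref{eq:meet}, for each
$i$ some label of $L_u$ is mapped into $L_{b_i}$ by $\pi_{e_i}$. Since $d>h$, the
same label serves two indices $i\ne i'$. If $b_i\ne b_{i'}$, then $e_i$ and
$e_{i'}$ both propose it with probability at least $1/h^2$. If $b_i=b_{i'}$, then
$e_i=e_{i'}$, and their proposals always agree.

Consequently, in a natural random star, some two positions propose the same label
with probability at least $\eta/(2h^2)$. By symmetry, the first two positions do
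so with probability at least $\eta/(2h^2d^2)$. Now give each $a\in V_1$ the label
proposed by a uniformly random edge at $a$. The expected fraction of satisfied
edges equals the probability that the first two positions agree, and so it
exceeds $\xi$. \qed
\end{proof}

\end{document}
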